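# Reweighted ℓ₁ minimization: a gain for every signal, and the exact recovery criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study reweighted ℓ₁ minimization with a Gaussian matrix that is reused at every step. Two steps beat the Donoho–Tanner weak threshold for every signal, including ±1 signals, by a margin independent of the amplitudes. For any fixed number of steps, we determine the limiting law of the iterates and give matching conditions for exact recovery and failure. For very sparse signals with Gaussian amplitudes, two steps save at least 40% of the measurements.

## 1. Setting and results

Fix δ∈(0,1), put m=⌊δn⌋, and let A be an m×n matrix with i.i.d. N(0,1) entries. The signal x∈ℝⁿ is deterministic, with support S of size k. Starting from unit weights, compute

$$x^{t+1}=\arg\min\Big\{\sum_i w_i|z_i| : Az=Ax\Big\},\qquad t=0,1,\dots,$$

where for t≥1 the weights are computed from $x^t$. Thus x¹ is basis pursuit. Among several minimizers we take the one of least Euclidean norm. The two standard rules are:

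- **Two-level rule** [1,2]. Put $w_i=1/\omega$ on the j largest entries of $|x^t|$ and $w_i=1$ elsewhere, with ω>1.
- **Candès–Wakin–Boyd (CWB) rule** [3]. Put $w_i=b_t/(b_t+|x_i^t|)$, with $b_t>0$.

We freeze the iteration once an iterate has fewer than m nonzero entries. Almost surely that iterate is x: for each J with |J|<m, either S⊂J and $A_J$ is injective, or Ax lies outside the range of $A_J$.

For Z∼N(0,1), put $r(\alpha)=\mathbb E(|Z|-\alpha)_+^2$ and

$$\psi(\mu)=\min_{\alpha\ge0}\{\mu(1+\alpha^2)+(1-\mu)r(\alpha)\}.$$

Define μ₀ by ψ(μ₀)=δ, so μ₀<δ. This is the Donoho–Tanner weak threshold. With probability tending to one, basis pursuit succeeds if lim k/n<μ₀ and fails if lim k/n>μ₀ [4,5].

### Previous results

Xu, Khajehnejad, Avestimehr and Hassibi [1] obtained a gain over μ₀ for the two-level rule when x consists of large entries and a small tail. The strongest subsequent result I know for this algorithm is [2]. It gives a distribution-dependent gain for i.i.d. nonzero entries whose amplitude density has a nonzero derivative of some finite order at zero. It leaves the exact threshold open.

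Constant-amplitude signals are not covered by [2], and experiments showed essentially no gain for them [3]. Xu and Cho [6] handled them by randomly rescaling the columns of A, which changes the matrix ensemble. A different algorithm, message passing with nonconvex shrinkage, slightly improves on μ₀ over all amplitude laws, in the sense of vanishing mean squared error [7].

Successive optimizations on the same Gaussian data have been analyzed in [8–11], including iterated linear programs for the binary perceptron [11]. To my knowledge, these works do not give the recovery threshold of reweighted basis pursuit.

### A gain for every signal

**Theorem 1.** Fix δ∈(0,1), ω>1 and ν∈(0,μ₀). There are η,c>0 such that, for all large n and **every** x with k≤(μ₀+η)n,

$$\mathbb P(x^2=x)\ge1-e^{-cn}$$

under either of these rules:

- (a) the two-level rule, with j=k or with any j satisfying |j−μ₀n|≤ηn;
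- (b) the CWB rule, with b₁ the ⌈νn⌉-th largest entry of |x¹|.

This removes all amplitude hypotheses from [1,2].

### The exact criterion

Suppose the empirical law of x converges in the Wasserstein metric W₂ to the law of X, and k/n→μ=ℙ(X≠0)∈(0,1). Use weights $w_i=\varphi(|x_i^t|/b_t)$, where φ:[0,∞)→(0,1] is nonincreasing, nonconstant and continuous at 0, with φ(0)=1. The scale $b_t$ is either a fixed b>0, or the j-th largest entry of $|x^t|$ with j/n→ν∈(0,δ). This includes both standard rules; ties will not affect any limit.

We define a scalar recursion. Let Z₁,Z₂,… be independent standard normals, independent of X. Suppose $X_s$, $H_s=X_s-X$ and $V_s$ have been defined for 1≤s≤t. In L², put

$$\mathcal H=\operatorname{span}(H_1,\dots,H_t),\qquad \mathcal V=\operatorname{span}(V_1,\dots,V_t),\qquad Z=Z_{t+1}.$$

Put W=1 if t=0, and $W=\varphi(|X_t|/b)$ otherwise. For the order-statistic scale, b is defined by $\mathbb P(|X_t|>b)=\nu$. Let I=W∂|X|, which is {W sign X} if X≠0 and [−W,W] if X=0. Define

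$$\Delta_{t+1}=\inf_{\lambda\ge0,\ \bar V\in\mathcal V}\ \sup_{H\in\mathcal H}\ \mathbb E\big[\operatorname{dist}^2(Z+\bar V+H,\lambda I)-H^2\big].\tag{1}$$

In particular Δ₁=ψ(μ). Given τ,θ>0, $\bar H\in\mathcal H$ and $\bar V\in\mathcal V$, set

$$R=X+\bar H+\theta\bar V+\tau Z,\quad X_{t+1}=\operatorname{sign}(R)(|R|-\theta W)_+,\quad V_{t+1}=\frac{R-X_{t+1}}{\theta}.\tag{2}$$

These 2t+2 parameters must satisfy the 2t+2 equations

$$H_{t+1}-\bar H\perp\mathcal H+\mathcal V,\qquad \mathbb E(H_{t+1}-\bar H)^2=\delta\tau^2,\qquad \mathbb P(X_{t+1}\ne0)=\delta.\tag{3}$$

**Theorem 2.** Fix t≥0 and suppose $\Delta_1,\dots,\Delta_t>\delta$.

- (i) If $\Delta_{t+1}<\delta$, then $\mathbb P(x^{t+1}=x)\to1$.
- (ii) If $\Delta_{t+1}>\delta$, then (3) has a unique solution. The empirical law of $(x_i,x_i^1,\dots,x_i^{t+1})$ converges in W₂, in probability, to the law of $(X,X_1,\dots,X_{t+1})$. The mean squared error tends to $\mathbb EH_{t+1}^2>0$, so $\mathbb P(x^{t+1}=x)\to0$.

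**Corollary 3.** Let X, conditioned on X≠0, have the law of a fixed atomless ξ∈L². For β∈(0,1), define $\theta_*$ by $\mathbb E\min(\xi^2/\theta_*^2,1)=\beta$, and suppose $\mathbb P(|\xi|<\theta_*)<\beta$. There are a two-valued φ and a fixed b such that, for all sufficiently small μ, we have ℙ(x²=x)→1 at δ=βψ(μ). For Gaussian ξ one may take β=0.6.

Theorem 2 does not address the equality case $\Delta_t=\delta$. The gain η in Theorem 1 is not optimized, and I do not claim that it exceeds the gain in [7].

## 2. Notation and Gordon's theorem

On ℝⁿ we use the normalized inner product $\langle u,v\rangle=n^{-1}\sum u_iv_i$ and its norm ‖·‖. For random variables, ‖·‖ is the L² norm. Absolute values of vectors are coordinatewise, and g is a standard Gaussian vector. The subspace N=ker A is Haar distributed.

We use Gordon's escape theorem [12] in the following form.

**(G)** Let M be a Haar subspace of codimension q in a subspace E⊂ℝⁿ, with q/n→δ′>0. Let T⊂E∖{0} be deterministic, and fix c>0. Suppose

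$$\sup_{u\in T}\langle g,u\rangle/\|u\|\le\sqrt{\delta'}-c$$

holds in expectation, or with probability at least 1/2. Then $\mathbb P(M\cap T\ne\emptyset)\le e^{-c^2n/4}$ for large n, uniformly in T.

Either hypothesis suffices because the mean and median of the supremum differ by $O(n^{-1/2})$.

Several ideas below are borrowed. Bounding such suprema by distances to subdifferentials is standard [5,13]. Applying Gordon's comparison to both primal and dual follows [14], and using it to identify empirical laws follows [15]. Conditioning on earlier primal–dual solutions appears in [8].

## 3. Proof of Theorem 1

Let α>0 attain the minimum defining ψ(μ₀). We always take η<δ−μ₀. The first lemma shows that, just above the threshold, the error of basis pursuit is small compared with almost all nonzero entries.

**Lemma 4.** Fix γ∈(0,μ₀) and ε>0. Let a be the ℓ-th largest entry of |x|, where ℓ=⌈(μ₀−γ)n⌉. There are η,c>0, independent of x, such that for large n and k≤(μ₀+η)n,

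$$\mathbb P(\|x^1-x\|\le\varepsilon a)\ge1-e^{-cn}.$$

*Proof.* Put $G(s)=\mathbb E(Z-s)_+^2$. For u≥0, completing the square gives

$$\begin{aligned}e(u)&:=2\,\mathbb E\max_{d\in\mathbb R}\{Zd-d^2/2-\alpha(|u+d|-u)\}\\&=\mathbb E(|u+Z|-\alpha)_+^2-u^2+2\alpha u=1+\alpha^2-p(u),\end{aligned}$$

where p(u)=G(u−α)−G(u+α). Since G is convex and strictly decreasing, p is positive and nonincreasing. Also e(0)=r(α).

Fix τ>εa, and let $T=\{d:\|d\|^2=\delta,\ \|x/\tau+d\|_1\le\|x/\tau\|_1\}$. Adding the constraints to the objective and maximizing coordinatewise gives

$$\mathbb E\sup_{d\in T}\langle g,d\rangle\le\frac\delta2+\frac1{2n}\sum_i e(|x_i|/\tau).$$

Order the coordinates by decreasing magnitude, and put K=⌊(μ₀+η)n⌋. The first ℓ terms are at most 1+α². The next K−ℓ are at most 1+α²−p(1/ε). The rest equal r(α). Hence

$$\frac1n\sum_i e(|x_i|/\tau)\le\delta+\eta(1+\alpha^2)-\gamma p(1/\varepsilon)+O(1/n).$$

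Choose η with η(1+α²)≤γp(1/ε)/2. By (G), N misses T with probability at least $1-e^{-cn}$, uniformly in x and τ. On that event, convexity of the ℓ₁ norm gives ‖x¹−x‖<τ√δ. Let τ↓εa. ∎

**Lemma 5.** For σ>0 there are η,κ,c>0 with the following property for large n. Suppose k≤(μ₀+η)n. Let $w^*\in[0,1]^n$ be deterministic, equal to 1 off S, with $\|w^*\|^2\le1-\sigma$. With probability at least $1-e^{-cn}$, x is the unique weighted minimizer simultaneously for all w≥0 with $\|w-w^*\|\le\kappa$.

*Proof.* The directional derivative of the normalized objective at x is

$$f_w(d)=\max_{y\in Q_w}\langle y,d\rangle,\qquad Q_w=\prod_i w_i\partial|x_i|.$$

It suffices to show $f_w>0$ on N∖{0}. Since $|f_w(d)-f_{w^*}(d)|\le\kappa\|d\|$, it suffices that N miss $T=\{d\ne0:f_{w^*}(d)\le\kappa\|d\|\}$.

On T we have $\langle g,d\rangle/\|d\|\le\operatorname{dist}(g,\alpha Q_{w^*})+\alpha\kappa$. Moreover,

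$$\begin{aligned}\mathbb E\operatorname{dist}^2(g,\alpha Q_{w^*})&=\tfrac kn(1+\alpha^2)+(1-\tfrac kn)r(\alpha)-\alpha^2(1-\|w^*\|^2)\\&\le\delta+\eta(1+\alpha^2)-\alpha^2\sigma.\end{aligned}$$

Take η and κ small and apply (G). ∎

We now prove Theorem 1. For each rule we choose σ, then κ, then γ and ε, and finally η≤γ small enough for both lemmas. Work on the event of Lemma 4.

If a=0, then x¹=x and the iteration freezes. Otherwise k≥ℓ, and $B=\{i:|x_i^1-x_i|\ge a/2\}$ has at most 4ε²n elements. Let S₀ index the ℓ largest entries of |x|. Then $|x_i^1|>a/2$ on S₀∖B, and $|x_i^1|<a/2$ outside S∪B.

**Rule (a).** Take σ=μ₀(1−ω⁻²)/2, γ≤μ₀/2 and 4γ+8ε²≤κ². Let $w^*$ equal 1/ω on S and 1 elsewhere.

The selected set J either contains S₀∖B or lies in S∪B. Thus |J∩S|≥(μ₀−γ−4ε²)n. Since j,k≤(μ₀+γ)n,

$$\|w-w^*\|^2\le|J\triangle S|/n\le4\gamma+8\varepsilon^2\le\kappa^2.$$

Lemma 5 applies.

**Rule (b).** Take σ=ν/2, and decrease κ so that κ≤ν/8. Take ε≤κ/4 and γ+4ε²<μ₀−ν. Then b₁>a/2.

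Consider the deterministic curve $w(b)_i=b/(b+|x_i|)$, b>0. The actual weights satisfy

$$\|w-w(b_1)\|\le\|x^1-x\|/b_1\le\kappa/2.$$

The curve is coordinatewise increasing in [0,1]ⁿ. So for b<b′, ‖w(b′)−w(b)‖² is at most the difference of the coordinate means. The curve therefore has a deterministic κ/2-net of at most 1+4/κ² points.

Some net point $w^*$ is within κ of w. At least νn entries of w are at most 1/2, so

$$\|w^*\|^2\le1-3\nu/4+2\kappa\le1-\sigma.$$

Apply Lemma 5 to all net points satisfying this bound, and take a union bound. ∎

## 4. Conditioning on a linear program

The weights depend on A. This section shows that, given the earlier primal and dual solutions, what remains of N is close enough to Haar for exponential estimates.

Let F be a finite polyhedral convex function on a p-dimensional Euclidean space E. Let M be a Haar subspace of codimension q, with 2≤q≤p−2. A *KKT pair* is $(h,v)\in M\times M^\perp$ with v∈∂F(h). It is *regular* if h≠0 and v≠0.

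**Lemma 6.** Almost surely, a regular pair, if one exists, is the only KKT pair. Let $\mathcal E(h,v)$ be a measurable family of sets of (p−q−1)-dimensional subspaces of $\{h,v\}^\perp$, each of Haar measure at most ε. Then

$$\mathbb P\big(\text{a regular pair exists and }M\cap h^\perp\in\mathcal E(h,v)\big)\le p\sqrt\varepsilon.$$

*Proof.* **Reduction to affine pieces.** Write F as a maximum of affine functions and distinguish the possible active sets. This covers the graph of ∂F by finitely many pieces $(a+U)\times(b+U^\perp)$, where U is a subspace, $a\in U^\perp$ and b∈U.

Almost surely M meets a fixed subspace of dimension at most q trivially, and similarly for $M^\perp$ with p−q. So a piece can contain a regular pair only if dim U=q, a≠0 and b≠0. Each such piece almost surely contains exactly one point of $M\times M^\perp$.

There are therefore finitely many regular pairs. The KKT pairs form a convex set, namely the product of the primal and dual solution sets, and regularity is an open condition. This proves uniqueness.

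Order the pieces. The event that the point (h,v) of a given piece is a KKT pair and lies in no earlier piece depends only on (h,v). These events are almost surely disjoint. It thus suffices to fix one piece and bound the conditional probability given its point (h,v).

**The conditional density.** Write $M=\{z+Kz:z\in U^\perp\}$. The linear map $K:U^\perp\to U$ has the matrix Cauchy density, proportional to $\det(I+K^TK)^{-p/2}$ [16]. We have

$$h=a+Ka,\qquad v=b-K^Tb.$$

So conditioning on (h,v) restricts this density to an affine space K=K₀+Y. Here Y ranges over all maps from $U_1=U^\perp\cap a^\perp$ to $U_0=U\cap b^\perp$, extended by Ya=0.

Let π project onto $E'=\{h,v\}^\perp$. Its kernel within $v^\perp$ is ℝh. Since U₀⊥v and h∉U, the map π is injective on U₀. Put U′=πU₀ and $T=\pi(I+K)|_{U_1}$. The range of T is $M\cap h^\perp$, and the base-times-height formula gives

$$\det(I+K^TK)=\frac{\|h\|^2}{\|a\|^2}\det(T^TT).$$

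Let T₁ be the component of T in E′⊖U′. It does not depend on Y. It is injective: if Tz∈U′, then z+Kz−u∈ℝh for some u∈U₀, so z∈ℝa and z=0. By dimension it is invertible.

Hence $M\cap h^\perp$ is the graph of $K'=(T-T_1)T_1^{-1}$, a map from E′⊖U′ to U′. The correspondence Y↦K′ is an affine bijection, and

$$\det(T^TT)=\det(T_1^TT_1)\det(I+K'^TK').$$

So K′ has conditional density proportional to $\det(I+K'^TK')^{-p/2}$. Haar measure on subspaces of E′ corresponds to the exponent −(p−2)/2. The likelihood ratio is therefore D/𝔼D, where $D=\det(I+K'^TK')^{-1}$ and expectations are under Haar measure.

Under Haar measure, D has Wilks' distribution: it is a product of independent Beta(i/2,(p−q−1)/2) variables, i=1,…,q−1 [16]. Consequently

$$\frac{\mathbb ED^2}{(\mathbb ED)^2}\le\prod_{i=1}^{q-1}\frac{i+2}{i}\le p^2.$$

Cauchy–Schwarz finishes the proof. ∎

Return to the algorithm. At each step let F(h)=⟨w,|x+h|⟩, with that step's weights. Put $h^s=x^s-x$, and let $v^s$ be the least-norm element of $N^\perp\cap\partial F(h^s)$. Call $(h^s,v^s)_{s\le t}$ the *history*.

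Let $\Omega_t$ be the event that these 2t vectors are linearly independent. On it, almost surely, the iteration has not frozen. Let $\mathcal H_n$ and $\mathcal V_n$ be the spans of the $h^s$ and of the $v^s$. Put

$$E_t=(\mathcal H_n+\mathcal V_n)^\perp,\qquad N_t=N\cap E_t,$$

and let Π project onto $E_t$. Then $N=\mathcal H_n\oplus N_t$ and $N^\perp=\mathcal V_n\oplus(E_t\ominus N_t)$.

**Lemma 7.** Assign measurably to each history a set $\mathcal E$ of (n−m−t)-dimensional subspaces of $E_t$, of Haar measure at most ε. Then

$$\mathbb P(\Omega_t,\ N_t\in\mathcal E)\le n^{2-2^{1-t}}\varepsilon^{2^{-t}}.$$

*Proof.* The case t=0 is immediate. Given a history of length t, let F be the next objective. Define the finite polyhedral convex function $\tilde F(d)=\min_{h\in\mathcal H_n}F(d+h)$ on $E_t$.

A KKT pair (h,v) for F and N projects to a KKT pair (Πh,Πv) for $\tilde F$ and $N_t$. Indeed, for $d\in E_t$ and $h'\in\mathcal H_n$,

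$$F(d+h')\ge F(h)+\langle\Pi v,d-\Pi h\rangle,\qquad F(h)\ge\tilde F(\Pi h).$$

On $\Omega_{t+1}$ the projected pair $(\tilde h,\tilde v)$ is regular. It is almost surely unique, by Lemma 6 and the inductive bound with ε=0. The full KKT pairs are then exactly the points of $(\tilde h+\mathcal H_n)\times(\tilde v+\mathcal V_n)$ with v∈∂F(h). So the extended history is a function of the old history and $(\tilde h,\tilde v)$.

Also $N_{t+1}=N_t\cap\tilde h^\perp$. Lemma 6 thus turns a family of measure at most ε at level t+1 into one of measure at most n√ε at level t. Apply the inductive bound. ∎

## 5. The scalar recursion is well defined

In L², let Π project onto $(\mathcal H+\mathcal V)^\perp$. The *past* means $(X,Z_1,\dots,Z_t)$. Assume inductively that $\mathcal H\perp\mathcal V$.

Suppose (3) holds, and write $H=H_{t+1}$, $V=V_{t+1}$. By (2), $\tau Z=(H-\bar H)+\theta(V-\bar V)$. Gaussian integration by parts gives 𝔼ZH=τδ. It follows that

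$$\tau Z=\Pi H+\theta\Pi V,\quad \Pi H\perp\Pi V,\quad \|\Pi H\|=\tau\sqrt\delta,\quad \theta\|\Pi V\|=\tau\sqrt{1-\delta}.\tag{4}$$

It also follows that $H\perp\mathcal V$, $V\perp\mathcal H$ and H⊥V. So the two spans stay orthogonal, and each gains one dimension. Finally, $V\in W\partial|X_{t+1}|$.

We need two further facts. First,

$$H\in\mathcal H\setminus\{0\}\quad\Longrightarrow\quad\mathbb P(H\ne0)\ge\delta\ \text{ and }\ \mathbb P(X+H\ne0)\ge\delta.\tag{5}$$

To see this, let s be the last index with a nonzero coefficient in H. The event $\{X_s\ne0\}$ has probability δ. On it, H and X+H are strictly monotone in $Z_s$, given the earlier variables.

Second, the expectation in (1) equals

$$L(H)=\mathbb E\min_{y\in\lambda I}\{(Z+\bar V-y)^2-2Hy\}.$$

Consequently, for any λ≥0 and $\bar V\in\mathcal V$,

$$Y\in\lambda I\text{ a.s. and }Y\perp\mathcal H\quad\Longrightarrow\quad\Delta_{t+1}\le\|Z+\bar V-Y\|^2.\tag{6}$$

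**Lemma 8.** If $\Delta_{t+1}>\delta$, then (3) has a solution.

*Proof.* Consider the convex problem

$$\min\big\{\mathbb E\,W|X+H| : H\in L^2,\ H\perp\mathcal V,\ \sqrt\delta\,\|\Pi H\|\le\mathbb E ZH\big\}.$$

Its sublevel sets are bounded. Otherwise, normalizing an unbounded sequence gives feasible unit vectors $U_i$ with $\mathbb EW|U_i|\to0$. Since W>0, they tend to zero in probability, hence weakly. Then $\|\Pi U_i\|\to1$ and $\mathbb EZU_i\to0$, contradicting feasibility. So a minimizer H exists by weak compactness.

The point Z is strictly feasible. The KKT theorem therefore gives ρ≥0, $\bar V\in\mathcal V$, V∈W∂|X+H| and U=ΠU such that

$$V=\bar V+\rho(Z-\sqrt\delta\,U),\qquad\|U\|\le1,\qquad\mathbb E[U\,\Pi H]=\|\Pi H\|.$$

The constraint is tight if ρ>0.

*We show ρ>0.* Suppose ρ=0, so that $V\in\mathcal V$. If t≥1, then V, as a function of $Z_t$, is constant on each of the half-lines $\{X_t>0\}$ and $\{X_t<0\}$, and affine between them. Since |V|≤W, this forces |V|≤φ(∞). The same bound is trivial if t=0.

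Thus H=−X outside the event $\mathcal S=\{W=\varphi(\infty)\}$, which depends only on the past. Because φ>φ(∞) near zero, we have $\mathbb P(\mathcal S)<\delta$ and $\mathbb P(X\ne0,\mathcal S^c)>0$. Now

$$\sqrt\delta\,\|\Pi H\|\le\mathbb EZH=\mathbb E[Z\,\Pi H\,1_{\mathcal S}]\le\sqrt{\mathbb P(\mathcal S)}\,\|\Pi H\|.$$

So $H\in\mathcal H$, and (5) gives H=0. This contradicts $\mathbb P(X\ne0,\mathcal S^c)>0$.

*We show ΠH≠0.* We know that $V\perp\mathcal H$ and

$$\|Z+(\bar V-V)/\rho\|^2\le\delta.\tag{7}$$

If H=0, then (6) gives $\Delta_{t+1}\le\delta$, which is excluded. Suppose $H\in\mathcal H\setminus\{0\}$. On {X+H≠0}, V is determined by the past, so the conditional second moment in (7) is at least 1. On the complement it is positive, because V is bounded and Z is not. By (5) and δ<1, the total exceeds δ, a contradiction.

Hence U=ΠH/‖ΠH‖. Put τ=‖ΠH‖/√δ, θ=τ/ρ and $\bar H=H-\Pi H$. The KKT relation becomes X+H+θV=R, which is (2). Tightness gives 𝔼ZH=τδ, so integration by parts gives ℙ(X+H≠0)=δ. This proves (3). ∎

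## 6. Proof of Theorem 2

We use the following inductive hypothesis: $\mathbb P(\Omega_t)\to1$, and the empirical law of $(x_i,(h_i^s,v_i^s)_{s\le t})$ converges in W₂, in probability, to the law of $(X,(H_s,V_s)_{s\le t})$.

**Reduction.** Choose εₙ→0 so that the history is within εₙ of this limit with probability tending to one. By Lemma 7, it suffices to bound each bad event by $e^{-cn}$ when $N_t$ is Haar, uniformly over those histories. By taking nearly worst histories, we may fix a deterministic convergent sequence of them.

Append $w_i$ and sign $x_i$ to the i-th row of the history, and call the result $\zeta_i$, with scalar counterpart ζ. Convergence in W₂ persists. Indeed, k/n→ℙ(X≠0), the law of $X_t$ has a positive density away from zero for t≥1, and φ is monotone and continuous at zero.

Averages of continuous functions of $(\zeta_i,g_i)$ with at most quadratic growth now converge in probability to their expectations under (ζ,Z). The limiting Gram matrices are invertible, so projection coefficients converge too. We identify $\mathcal H_n,\mathcal V_n$ with $\mathcal H,\mathcal V$ through coefficients.

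### Part (i)

Choose λ and $\bar V$ with $\sup_{\mathcal H}L<\delta$. Put $f(H)=\mathbb E\max_{y\in\lambda I}Hy$. We claim f>0 on $\mathcal H\setminus\{0\}$.

Suppose instead that H≠0 and f(H)≤0. Let $Y^*$ be a maximizing y, chosen as a function of the past. For s>0,

$$L(sH)\ge\mathbb E\min_{y\in\lambda I}\{(Z+\bar V-y)^2+2sH(Y^*-y)\}.$$

The integrand is nonnegative. On {H≠0} it increases to $(Z+\bar V-Y^*)^2$ as s→∞. Hence sup L≥ℙ(H≠0)≥δ by (5), a contradiction.

It follows that L(H)≤C−2f(H) tends to −∞ as ‖H‖→∞. On $\mathcal H_n$, the concave functions

$$L_n(h)=\min_{y\in\lambda Q_w}\{\|g+\bar v-y\|^2-2\langle h,y\rangle\}$$

converge to L in probability, pointwise and hence locally uniformly. By concavity and coercivity, their suprema converge too. So, by the minimax theorem, there is c>0 such that with probability tending to one some $y\in\lambda Q_w$ satisfies

$$y\perp\mathcal H_n,\qquad\|g+\bar v-y\|\le\sqrt\delta-c.$$

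Let d≠0 satisfy $d\perp\mathcal V_n$ and $f_w(d)\le0$. On $\mathcal H_n$, the functions $\lambda f_w$ converge locally uniformly to f. Hence Πd≠0 for large n. Moreover ⟨y,Πd⟩=⟨y,d⟩≤0, so

$$\langle g,\Pi d\rangle\le\langle g+\bar v-y,\Pi d\rangle\le(\sqrt\delta-c)\|\Pi d\|.$$

By (G), except with exponentially small probability, $N_t$ contains no such Πd. Then $f_w>0$ on N∖{0}, and $x^{t+1}=x$.

### Part (ii)

Take any solution of (3), and write $H=H_{t+1}$, $V=V_{t+1}$. Define vectors $h^g,v^g$ by applying (2) coordinatewise, with g in place of Z. Then

$$\tau\Pi g=\Pi h^g+\theta\Pi v^g,\qquad v^g\in\partial F(h^g).$$

The norms in (4) are the limits of their empirical versions. The projections of $h^g$ on $\mathcal V_n$ and of $v^g$ on $\mathcal H_n$ tend to zero. Both $F(h^g)$ and $\langle v^g,x\rangle$ converge to

$$\Phi:=\mathbb EW|X_{t+1}|=\mathbb EVX.$$

For |v|≤w, put B(h,v)=F(h)−⟨v,x+h⟩≥0. A coordinatewise check gives

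$$B(h,v^g)\ge\langle w-|v^g|,\,|h-h^g|\rangle,\qquad B(h^g,v)=\langle|x+h^g|,\,|v-v^g|\rangle.\tag{8}$$

**Step 1: nondegeneracy.** There is c>0 such that, with probability tending to one,

$$\begin{aligned}\langle w-|v^g|,|u|\rangle&\ge c\|u\|&&\text{for all }u\in\mathcal H_n+\mathbb Rh^g,\\ \langle|x+h^g|,|u|\rangle&\ge c\|u\|&&\text{for all }u\in\mathcal V_n+\mathbb Rv^g.\end{aligned}\tag{9}$$

The left sides are convergent seminorms in t+1 coefficients, so it suffices to show that their limits are norms. Given the past, $X_{t+1}$ is zero, positive or negative, each with positive probability. Also |V|<W almost surely on $\{X_{t+1}=0\}$.

Suppose H′+sH vanishes on $\{X_{t+1}=0\}$, with $H'\in\mathcal H$. Then H′=sX almost surely. By (5), $X\notin\mathcal H$, so s=0 and H′=0.

Suppose V′+sV vanishes on $\{X_{t+1}\ne0\}$, with $V'\in\mathcal V$. Then V′+sW=V′−sW=0, so s=0 and V′=0. This proves (9).

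**Step 2: localization.** There is C such that, for each small κ>0, both statements below hold with probability tending to one.

- (P) If $h\perp\mathcal V_n$, F(h)≤Φ+κ and $\langle g,\Pi h\rangle\ge(\sqrt\delta-\kappa)\|\Pi h\|$, then $\|h-h^g\|\le C\sqrt\kappa$.
- (D) If $v\perp\mathcal H_n$, |v|≤w, ⟨v,x⟩≥Φ−κ and $\langle g,\Pi v\rangle\ge(\sqrt{1-\delta}-\kappa)\|\Pi v\|$, then $\|v-v^g\|\le C\sqrt\kappa$.

Work on the event that (9) holds and all the limits listed above hold within κ. For h as in (P),

$$\tau\langle g,\Pi h\rangle=\langle\Pi h^g,\Pi h\rangle+\theta\big[F(h)-\langle v^g,x\rangle-B(h,v^g)\big]+O(\kappa\|h\|).$$

The hypotheses therefore imply

$$\big(\|\Pi h^g\|\|\Pi h\|-\langle\Pi h^g,\Pi h\rangle\big)+\theta B(h,v^g)\le C\kappa(1+\|h\|).$$

Both terms on the left are nonnegative. Use the elementary bound

$$\operatorname{dist}^2(u,\mathbb Ra)\le\frac{2\|u\|}{\|a\|}\big(\|a\|\|u\|-\langle a,u\rangle\big).$$

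It shows that h is within $C\sqrt\kappa(1+\|h\|)$ of $\mathcal H_n+\mathbb Rh^g$. By (8) and (9), $\|h-h^g\|\le C\sqrt\kappa(1+\|h\|)$. Since $\|h^g\|$ is bounded, this gives (P) for small κ.

For v as in (D), we have ‖v‖≤1 and

$$\tau\langle g,\Pi v\rangle=\theta\langle\Pi v^g,\Pi v\rangle+F(h^g)-\langle v,x\rangle-B(h^g,v)+O(\kappa).$$

Hence

$$\theta\big(\|\Pi v^g\|\|\Pi v\|-\langle\Pi v^g,\Pi v\rangle\big)+B(h^g,v)\le C\kappa.$$

So v is within C√κ of $\mathcal V_n+\mathbb Rv^g$, and (8) and (9) give (D).

**Step 3: the two marginals.** Let d₁(h) be the W₂ distance between the empirical law of $(\zeta_i,h_i)$ and the law of (ζ,H). Define d₂(v) likewise, using V. Both functions are 1-Lipschitz, and $d_1(h^g),d_2(v^g)\to0$ in probability.

Given ε>0, choose κ with C√κ<ε/2. Consider the deterministic set

$$T=\{h\perp\mathcal V_n:F(h)\le\Phi+\kappa,\ d_1(h)>\varepsilon\}.$$

By (P), with probability tending to one, every h∈T satisfies $\langle g,\Pi h\rangle<(\sqrt\delta-\kappa)\|\Pi h\|$. In particular 0∉ΠT. Apply (G) to ΠT and $N_t$. Argue in the same way with (D) and $E_t\ominus N_t$.

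The actual optimal pair has a common value $\Phi_n=F(h^{t+1})=\langle v^{t+1},x\rangle$. Except with exponentially small probability, we have shown that

$$\Phi_n\le\Phi+\kappa\Rightarrow d_1(h^{t+1})\le\varepsilon,\qquad\Phi_n\ge\Phi-\kappa\Rightarrow d_2(v^{t+1})\le\varepsilon.$$

At least one premise always holds, and for ε≤1 either conclusion implies |Φₙ−Φ|≤Cε. Applying this first with a smaller ε shows that both premises hold. Hence so do both conclusions.

**Step 4: the joint law.** Along any sequence with d₁,d₂→0, the empirical laws of $(\zeta_i,h_i^{t+1},v_i^{t+1})$ are relatively compact in W₂. Every limit is supported on the closed set {v∈w∂|x+h|}.

Given ζ, this relation is monotone, so the events {h≤a} and {v≤b} are nested. The conditional joint distribution function is therefore the minimum of the two marginal ones. Thus the only possible limit is the law of (ζ,H,V).

By (4), the limiting Gram matrix is nonsingular, so $\mathbb P(\Omega_{t+1})\to1$. This closes the induction.

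Every solution of (3) has now been shown to describe the same limit. That limit determines $\bar H,\bar V$ by projection and τ,θ by (4). So the solution is unique. ∎

## 7. Proof of Corollary 3

Let μ→0. We use the standard asymptotic ψ(μ)∼2μ log(1/μ).

**First step.** Since δ<Δ₁, Theorem 2(ii) applies. Write H=H₁, V=V₁ and α=θ/τ. The last equation of (3) gives ℙ(|Z|>α)∼δ. Hence

$$\alpha^2\sim2\log(1/\mu),\qquad\delta\sim\beta\mu\alpha^2,\qquad r(\alpha)=o(\delta).$$

Here V is X/θ+Z₁/α clipped to [−1,1], and H/θ=Z₁/α−V. So the middle equation of (3) reads

$$\delta=(1-\mu)r(\alpha)+\mu\alpha^2\big(\mathbb E\min(\xi^2/\theta^2,1)+o(1)\big).$$

Thus $\theta\to\theta_*$. Put $U=\min(|\xi|/\theta_*,1)$, so that 𝔼U²=β. Conditionally on X≠0, both V and −H/θ converge in L² to U sign ξ.

**The weights.** Let φ equal 1 on [0,1) and 1/ω on [1,∞). Conditionally on X≠0, the second-step weight W converges to $W_*=\varphi((|\xi|-\theta_*)_+/b)$. By hypothesis, we can fix b small and ω large so that $\mathbb EW_*^2<\beta$. By Cauchy–Schwarz, $s_*=\mathbb E[W_*U]/\beta$ lies in (0,1).

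**A certificate.** For s in a compact neighborhood of $s_*$ in (0,1), put $\lambda=\alpha/\sqrt{1-s^2}$ and $\bar V=s\lambda V$. Let Y be the point of λI nearest to $Z_2+\bar V$, and put $D=Z_2+\bar V-Y$. All estimates below are uniform in s.

We have 𝔼[D²;X=0]=o(δ), by splitting {X=0} into three parts:

- If |Z₁|≤α, then W=1 and $Z_2+\bar V=Z_2+sZ_1/\sqrt{1-s^2}$. The contribution is at most r(α)/(1−s²).
- If |Z₁|>α and W=1, then $|D|\le(|Z_2|-(1-s)\lambda)_+$. The contribution is o(δ).
- If W≠1, then |Z₁|≥α(1+b/θ). The contribution is $O(\alpha^2\mu^{1+c})$ for some c>0.

Since 𝔼[H²;X=0]≤τ²r(α), Cauchy–Schwarz gives 𝔼[HD;X=0]=o(τδ). Adding the contribution of {X≠0}, and using $H\perp Z_2+\bar V$, we obtain

$$\mathbb EHY=-\mathbb EHD=\tau\delta\Big(\frac{s-s_*}{\sqrt{1-s^2}}+o(1)\Big),\qquad\frac{\mathbb ED^2}{\delta}=\frac{\mathbb E(W_*-sU)^2}{\beta(1-s^2)}+o(1).$$

By continuity, some $s=s_*+o(1)$ makes 𝔼HY=0. Then (6) gives

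$$\limsup_{\mu\to0}\frac{\Delta_2}{\delta}\le\frac{\mathbb EW_*^2-\beta s_*^2}{\beta(1-s_*^2)}<1.$$

Theorem 2(i) now applies.

For standard Gaussian ξ, the normal tables give

$$\mathbb E\min(\xi^2/0.83^2,1)<0.588,\qquad\mathbb P(|\xi|<0.83)<0.594.$$

So at β=0.6 we have $\theta_*<0.83$, and the hypothesis holds. ∎
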